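# Exciton-exciton correlation in the nonlinear optical response of correlated insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact third-order optical response near an exciton resonance for a gapped lattice insulator with short-range interactions of arbitrary strength, in the thermodynamic limit. The ground state may be correlated, the number of electron-hole pairs need not be conserved, and the rotating wave approximation is not made. The response consists of equal-time commutators and correlation functions of a single time difference. Its leading resonance is governed by the force-force correlation function of Östreich, Schönhammer and Sham, formed with dressed exciton operators. Near the two-exciton threshold we prove an optical inequality for this function which contains only the exciton mass $M$. In two dimensions the resonant exciton-exciton coupling is asymptotically at most $8\hbar^2/M$. The inequality also holds for the pair-conserving model with unscreened Coulomb interaction in one and two dimensions.

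## I. INTRODUCTION

Four-wave mixing at an exciton resonance measures how two excitons act on each other. Independent bosons give no signal. What is observed comes from Pauli blocking, from scattering and binding, and from inelastic processes such as Auger recombination.

The microscopic theory rests on the truncation theorem of Axt and Stahl [1] and its diagrammatic form [2]. Östreich, Schönhammer and Sham (ÖSS) brought it into a compact form [3]. Their third-order polarization is driven by phase-space filling, a mean-field constant $\beta$, and a force-force correlation function $F(\tau)$. Later work treated higher orders [4], the cancellation of volume-dependent terms [5], and the relation of $F$ to the exciton scattering matrix [6]. Two-dimensional scattering theory has since been applied to polaritons [7] and to multidimensional spectra [8].

The ÖSS equation assumes that the Hamiltonian conserves the number of electron-hole pairs, that the ground state contains none, and that the light couples in the rotating wave approximation. These assumptions remove ground-state fluctuations and Auger processes. ÖSS attribute the appearance of only one time difference to their simple ground state.

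Less is known for correlated ground states. The truncation scheme has been extended to the quantum Hall regime, where further correlation functions appear and are approximated [9]. Semiclassical and form-factor arguments relate long-time signals in gapped chains to quasiparticle scattering [10]. The response of a pair continuum has been reduced to two-point functions within a quasiparticle approximation [11]. We know of no exact counterpart of the ÖSS equation for a general insulator.

In this paper we obtain one, and use it to bound the resonant nonlinearity. Section II removes all three assumptions for systems with exponentially decaying interactions. The results are Eqs. (2.10) and (2.15). Section III proves the optical inequality (3.9) and the threshold bounds (3.11), with no truncation of the two-exciton problem. Section IV turns these into a bound on the full susceptibility. Section V treats limiting cases and related approaches. The commutator algebra is in Appendix A, and the unscreened Coulomb interaction in Appendix B.

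Several tools are borrowed. The dressed operators are the creation operators of Haag-Ruelle theory [12] in their lattice form [13]. Transformations that remove a field order by order are used in Refs. [14,15]. Treating the emitted wave like an incident one is the idea behind the $2n+1$ rule [16].

## II. THE THIRD-ORDER RESPONSE WITHOUT A PAIR VACUUM

We consider electrons or spins on $\mathbb Z^d$, $d\le3$, with finitely many orbitals per cell. We set $\hbar$ and the cell volume to one. The Hamiltonian $H=\sum_X\Phi(X)$ is translation invariant, with $\sum_{X\ni0}\|\Phi(X)\|e^{\lambda\,{\rm diam}X}<\infty$ for some $\lambda>0$. All operators are even in the fermion fields. The first assumption is a gap.

**(H1)** The infinite system has a translation-invariant ground state $\Omega$, with $H\Omega=0$. In the Hilbert space generated from $\Omega$, all states orthogonal to it have energy at least $\gamma>0$.

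An operator $a$ is *almost local* if it can be approximated inside a ball of radius $R$ with an error smaller than any power of $1/R$. Its translates are $a(x)$. A capital letter denotes the *extensive* operator $A=\sum_xa(x)$ with density $a$, and $\langle A\rangle=\langle a\rangle$ is its ground-state expectation per cell. Commutators of extensive operators are extensive. We write $LA=[H,A]$, so that $\langle LA\rangle=0$. Appendix A 1 shows that all sums and functions of $L$ used below are well defined.

Excitations of momentum $k$ are described by the scalar product [17]

$$
(a,a')_k=\sum_xe^{ikx}\big[\langle a^\dagger a'(x)\rangle-\langle a^\dagger\rangle\langle a'\rangle\big].\tag{2.1}
$$

It defines a Hilbert space $\mathcal H_k$, in which $L$ induces a Hamiltonian $H_k\ge\gamma$. At $k=0$ we drop the index and write $|A\rangle$ for the vector given by $a$. This is $A\Omega$ without its ground-state component, normalized per cell. Thus

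$$
\langle[A,A']\rangle=\langle A^\dagger|A'\rangle-\langle A'^\dagger|A\rangle.\tag{2.2}
$$

The second assumption says that excitons exist.

**(H2)** In a closed interval $I\subset(0,\infty)$ of length less than $\gamma$, the spectrum at $k=0$ consists of $m<\infty$ eigenvalues $\omega_n$, counted with multiplicity and lying in the interior.

No weak coupling is required. A gap and an isolated band are known to exist, for example, in the Ising model in a strong transverse field [13,18]. This is the Frenkel exciton model with its pair-creating terms retained.

Let $\eta$ be a smooth function supported in $I$ and equal to one on an open interval $I'$ containing the $\omega_n$. Then $\eta(H)$ projects on the exciton states at $k=0$. Almost local operators give a dense set of vectors. We can therefore choose $b_n^\dagger=\eta(L)a_n$ so that the $|B_n^\dagger\rangle$ are orthonormal eigenvectors.

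We call an operator *raising* if its energy transfer lies in $I$, and its adjoint *lowering*. For lowering $y,y'$,

$$
y\,\Omega=0,\qquad y\,y'^\dagger\Omega=\langle y\,y'^\dagger\rangle\,\Omega,\tag{2.3}
$$

because $y$ lowers the energy and $yy'^\dagger$ changes it by less than $\gamma$. These relations replace the conservation of pair number.

We call an extensive operator $K$ *inert* if $\langle[K,Q]\rangle=0$ for every extensive $Q$. By the Jacobi identity, the commutator of two inert operators is inert. Since $\langle[LK,Q]\rangle=-\langle[K,LQ]\rangle$, resolvents of $L$ also preserve this property. By Eq. (2.2), $K$ is inert if $|K\rangle=|K^\dagger\rangle=0$. Hence $[Y,Y'^\dagger]$ is inert for lowering $Y,Y'$, and so are

$$
C_n^\dagger=(L-\omega_n)B_n^\dagger
$$

and its adjoint.

The field enters as $-\sum_{j=1}^3E_je^{-i\nu_jt}P_j$ with ${\rm Im}\,\nu_j>0$. The $P_j$ are components of the full interband dipole operator, or any other extensive operators. For $\alpha\subset\{1,2,3\}$, let $\varphi_\alpha(Q)$ be the coefficient of $\prod_{j\in\alpha}E_je^{-i\nu_jt}$ in the expectation value of $Q$. With $\nu_\alpha=\sum_{j\in\alpha}\nu_j$, the equation of motion gives

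$$
\varphi_\alpha\big((L+\nu_\alpha)Q\big)=\sum_{j\in\alpha}\varphi_{\alpha\setminus j}([P_j,Q]),\qquad\varphi_\emptyset(Q)=\langle Q\rangle.\tag{2.4}
$$

Iterating this relation yields the Kubo formulas of the infinite system. In particular, the linear response of $Q$ to a source $S$ is

$$
\begin{aligned}
G(Q,S;\nu)&=\langle[S,(L+\nu)^{-1}Q]\rangle\\
&=\langle Q^\dagger|(H-\nu)^{-1}|S\rangle+\langle S^\dagger|(H+\nu)^{-1}|Q\rangle.
\end{aligned}\tag{2.5}
$$

It vanishes if $Q$ or $S$ is inert. We want the susceptibility $\chi=\varphi_{123}(P_4)$, and we put $\nu_4=-\nu_1-\nu_2-\nu_3$.

Suppose that each of the four dipole operators has been split as

$$
P_j=(L-\nu_j)A_j+K_j,\qquad K_j\ \text{inert}.\tag{2.6}
$$

The useful choice is given below. Let $\mathsf P,\mathsf A,\mathsf K$ be the sums of $P_j,A_j,K_j$ over $j\le3$ with weights $E_je^{-i\nu_jt}$. Then $[H,\mathsf A]-i\partial_t\mathsf A=\mathsf P-\mathsf K$. Expanding in commutators gives

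$$
e^{-\mathsf A}(H-\mathsf P-i\partial_t)e^{\mathsf A}=H-i\partial_t-\mathsf K-\tfrac12[\mathsf P+\mathsf K,\mathsf A]+O(E^3).\tag{2.7}
$$

Each order is a finite sum of extensive operators. The first-order sources are now the $K_j$, and the second-order sources are

$$
S_{jl}=\tfrac12\big([P_j+K_j,A_l]+[P_l+K_l,A_j]\big).\tag{2.8}
$$

We use this definition also when one index is 4.

Let $\psi_\alpha$ be the response coefficients of the transformed problem. Let $Q_{[\alpha]}$ be the nested commutator $[\cdots[Q,A_j],\cdots,A_{j'}]$ over the indices in $\alpha$, averaged over their order. Undoing the transformation gives

$$
\varphi_\alpha(Q)=\sum_{\alpha'\subset\alpha}\psi_{\alpha\setminus\alpha'}(Q_{[\alpha']}).
$$

For $l\in\{1,2,3\}$, write $\bar l$ for the other two indices. Since the $K_j$ are inert, $\psi_j=0$ and $\psi_{\bar l}(Q)=G(Q,S_{\bar l};\nu_{\bar l})$. With $S_{123}$ the third-order source in Eq. (2.7),

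$$
\psi_{123}\big((L+\nu_{123})Q\big)=\sum_l\psi_{\bar l}([K_l,Q])+\langle[S_{123},Q]\rangle.
$$

The right side vanishes for inert $Q$. Taking $Q=(L+\nu_{123})^{-1}K_4$ shows that $\psi_{123}(K_4)=0$. The third-order state of the transformed problem is therefore never needed.

We insert $P_4=K_4+(L+\nu_{123})A_4$ into $\chi$ and apply Eq. (2.4) to the second term. This gives

$$
\chi=\langle(K_4)_{[123]}\rangle+\sum_l\Big\{\langle[P_l,A_4]_{[\bar l]}\rangle+G\big([K_4,A_l]+[P_l,A_4],S_{\bar l};\nu_{\bar l}\big)\Big\}.\tag{2.9}
$$

By Eq. (2.6),

$$
[K_4,A_l]+[P_l,A_4]=S_{l4}+\tfrac12(L+\nu_{\bar l})[A_l,A_4].
$$

The factor $L+\nu_{\bar l}$ cancels the resolvent in $G$, and we obtain

$$
\boxed{\;\chi=\chi_c+\sum_{l=1}^3G(S_{l4},S_{\bar l};\nu_{\bar l})\;}\tag{2.10}
$$

with the equal-time term

$$
\chi_c=\langle(K_4)_{[123]}\rangle+\sum_{l=1}^3\Big\{\langle[P_l,A_4]_{[\bar l]}\rangle+\tfrac12\langle[S_{\bar l},[A_l,A_4]]\rangle\Big\}.\tag{2.11}
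$$

These steps are algebraic. They also hold for a finite sample with any interaction, regarded as a single cell.

We now choose the splitting so that the singularities of $A_j$ and $K_j$ are explicit. Let the real parts of $\nu_1,\nu_2,-\nu_3,-\nu_4$ lie in $I'$. We call this region the window. For $j=1,2$ define

$$
\mu_{jn}=\langle B_n^\dagger|P_j\rangle,\qquad x_{jn}=\frac1{\omega_n-\nu_j},\qquad P_j'=P_j-\sum_n\mu_{jn}B_n^\dagger,
$$

and set

$$
\begin{aligned}
A_j&=\sum_n\mu_{jn}x_{jn}B_n^\dagger+\frac{1-\eta(L)}{L-\nu_j}P_j',\\
K_j&=-\sum_n\mu_{jn}x_{jn}C_n^\dagger+\eta(L)P_j'.
\end{aligned}\tag{2.12}
$$

Equation (2.6) follows by substitution. The operator $\eta(L)P_j'$ is inert, because $|P_j'\rangle$ is orthogonal to the excitons and $\eta(-H)=0$. The last terms in Eq. (2.12) are analytic throughout the window, including real frequencies. They contain all other excited states and the counter-rotating contributions.

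For $j=3,4$ we apply Eq. (2.12) to $P_j^\dagger$ at frequency $-\nu_j^*$, take adjoints, and reverse the sign of $A_j$. The pole parts of $A_j$ and $K_j$ are then $-\mu_{jn}x_{jn}B_n$ and $-\mu_{jn}x_{jn}C_n$, with $\mu_{jn}=\langle P_j^\dagger|B_n^\dagger\rangle$ and $x_{jn}=1/(\omega_n+\nu_j)$.

Equation (2.10) is linear in each triple $(P_j,A_j,K_j)$, so it can be sorted by the number of poles. The terms $l=1,2$ produce no further singularity, since $|{\rm Re}\,\nu_{\bar l}|<\gamma$. The only other singular factor is $(H-\nu_1-\nu_2)^{-1}$ in the term $l=3$.

Consider the term with four poles, and let the label $j$ stand for the level $n_j$. We introduce the force operator, the mean-field constant and the correlation function,

$$
\begin{aligned}
D_{12}^\dagger&=\tfrac12\big([C_1^\dagger,B_2^\dagger]+[C_2^\dagger,B_1^\dagger]\big),\\
\beta_{34,12}&=\tfrac12\big\langle[[D_{34},B_1^\dagger],B_2^\dagger]+[[D_{34},B_2^\dagger],B_1^\dagger]\big\rangle,\\
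F_{34,12}(\tau)&=\langle D_{34}^\dagger|e^{-iH\tau}|D_{12}^\dagger\rangle.
\end{aligned}\tag{2.13}
$$

For degenerate levels, $D_{12}^\dagger$ is the symmetrized double commutator $[[H,B_1^\dagger],B_2^\dagger]$.

The double-pole parts of $S_{12}$ and $S_{34}$ are $-D_{12}^\dagger$ and $-D_{34}$, and $|D_{34}\rangle=0$. Those of the other four $S_{jl}$ are inert. Appendix A 2 shows that $\chi_c$ contributes $-\beta_{34,12}$. With the exciton-exciton coupling $T$ defined by

$$
2T(z)=\beta-i\int_0^\infty e^{iz\tau}F(\tau)\,d\tau,\tag{2.14}
$$

the exact susceptibility in the window is

$$
\boxed{\;\chi=-2\sum_{n_1\dots n_4}\Big(\prod_{j=1}^4\mu_{jn_j}x_{jn_j}\Big)T_{34,12}(\nu_1+\nu_2)+\sum_{\alpha\subsetneq\{1,2,3,4\}}\ \sum_{(n_j)_{j\in\alpha}}\Big(\prod_{j\in\alpha}x_{jn_j}\Big)R_{\alpha,n}\;}\tag{2.15}
$$

Each $R_{\alpha,n}$ is given by Eqs. (2.10)–(2.12) and has the form $r+\langle U'|(H-\nu_1-\nu_2)^{-1}|U\rangle$. Here $r$, $\langle U'|$ and $|U\rangle$ are analytic throughout the window. All coefficients are finite in the infinite system.

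In terms of the linear exciton amplitudes $X_n(t)$, the first term of Eq. (2.15) is the solution of

$$
(i\partial_t-\omega_4)X_4^{(3)}=\frac12\sum_{n_1n_2n_3}X_3^*(t)\Big[\beta_{34,12}X_1(t)X_2(t)-i\int_{-\infty}^tF_{34,12}(t-t')X_1(t')X_2(t')\,dt'\Big].
$$

These are the mean-field and correlation terms of the ÖSS equation. Their form thus requires only (H1) and (H2). The function $F$ now includes every final state of the full Hamiltonian, in particular those reached by Auger recombination.

## III. BOUNDS ON THE EXCITON-EXCITON CORRELATION

Computing $F$ is a many-body problem. Near the two-exciton threshold it can nevertheless be bounded by one-exciton data. We add an assumption on the dispersion.

**(H3)** All $\omega_n$ equal $\omega_x$. For small $k$, the spectrum of $H_k$ in $I$ consists of $m$ eigenvalues $\omega_x+\frac12k\cdot\mathsf M^{-1}k+O(|k|^3)$, with a common positive mass tensor $\mathsf M$.

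We put $M=(\det\mathsf M)^{1/d}$, $\varepsilon_0(k)=k\cdot\mathsf M^{-1}k$ and $\zeta=z-2\omega_x$. Nothing is assumed about the other states near the energy $2\omega_x$.

We regard $\beta$ and $T$ as matrices on symmetric tensors $v_{nn'}$, and write $D_v^\dagger=\sum v_{nn'}D_{nn'}^\dagger$. The matrix $\beta$ is Hermitian (Appendix A 2). With $\Psi_v=(z-H)^{-1}|D_v^\dagger\rangle$,

$$
2w^\dagger Tv=w^\dagger\beta v+\langle D_w^\dagger|\Psi_v\rangle,\qquad 2T=\beta+\int\frac{d\rho(\xi)}{\zeta-\xi}.\tag{3.1}
$$

Here $\rho$ is the positive spectral measure of $F$, with energy measured from threshold.

The idea is that $\Psi_v$ must contain a scattered wave of two distant excitons with amplitude $Tv$. This gives a lower bound on its norm, while Eq. (3.1) fixes that norm through ${\rm Im}\,T$.

For a rapidly decreasing relative wave function $f_{nn'}(r)$, let $Jf\in\mathcal H_0$ be the vector with density $\sum_{r,n,n'}f_{nn'}(r)\,b_n^\dagger(r)b_{n'}^\dagger$. Appendix A 3 constructs the $b_n^\dagger$ so that

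$$
(H-2\omega_x)Jf=J\varepsilon f+Wf,\qquad\|Jf\|^2\le2\|f\|_2^2+O(\|f\|_\infty^2),\tag{3.2}
$$

where $\varepsilon$ multiplies $\hat f(k)$ by a smooth matrix $\varepsilon_0(k)+O(|k|^3)$. The interaction part is localized:

$$
\|Wf\|\lesssim\sup_r\frac{|f(r)|}{(1+|r|)^\sigma},\qquad|\langle Jf|D_v^\dagger\rangle|\lesssim|v|\sup_r\frac{|f(r)|}{(1+|r|)^{\sigma'}}.\tag{3.3}
$$

Implied constants depend on the system but not on $\zeta$. For short-range interactions any exponents are allowed. To cover Appendix B as well, we use only $(\sigma,\sigma')=(2,\frac32),(\frac32,\frac12),(2,2)$ for $d=1,2,3$. The expressions in Eq. (3.3) extend to bounded $f$ as convergent sums. For a constant symmetric $f=w$ they give $Ww=|D_w^\dagger\rangle$ and $\langle Jw|D_v^\dagger\rangle=w^\dagger\beta v$.

Fix unit tensors $v,w$ and define

$$
\Lambda(f)=\langle Jf|D_v^\dagger\rangle+\langle Wf|\Psi_v\rangle.
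$$

Then $\Lambda(w)=2w^\dagger Tv$. For rapidly decreasing $f$, we insert $|D_v^\dagger\rangle=(z-H)\Psi_v$ and use Eq. (3.2) to find

$$
\Lambda(f)=\langle Ju|\Psi_v\rangle,\qquad u=(\zeta^*-\varepsilon)f.\tag{3.4}
$$

We choose a test function that is nearly constant over the range of the interaction,

$$
\hat f(k)=\frac{\kappa(k)\,w}{|\zeta-\varepsilon_0(k)|^2}.
$$

Here $0\le\kappa\le1$ is a fixed smooth even cutoff, equal to one near $k=0$. Let $\zeta$ be small, with $\theta_0\le\arg\zeta<\pi$ for a fixed $\theta_0>0$. Then $|\zeta-\varepsilon_0|\gtrsim|\zeta|+k^2$. Put

$$
\delta=|\zeta|^{1/4},\qquad p(\zeta)=\int_{\mathbb R^d}\frac{d^dk}{(2\pi)^d}\frac1{|\zeta-\varepsilon_0(k)|^2}.
$$

The quantity $p$ is of order $|\zeta|^{d/2-2}$, and $f(0)=(p+O(1))w$.

Since $\hat f$ is even and $1-\cos kr\lesssim|kr|^s$ for $0\le s\le2$,

$$
|f(r)-f(0)|\lesssim|r|^sq_s,\qquad q_s=\int\frac{\kappa(k)|k|^s\,d^dk}{(|\zeta|+k^2)^2}.
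$$

Rescaling $k$ by $|\zeta|^{1/2}$ shows that, for $d=1,2,3$,

$$
q_\sigma\lesssim\delta\sqrt p,\qquad q_{\sigma'}\lesssim\delta\,p\,|\zeta|^{1-d/2},\qquad\int\frac{\kappa(k)\,d^dk}{|\zeta|+k^2}\lesssim\delta\sqrt p.
$$

By Eq. (3.3), therefore,

$$
|\Lambda(f)-\Lambda(f(0))|\lesssim\delta\sqrt p\,\|\Psi_v\|+\delta\,p\,|\zeta|^{1-d/2}.\tag{3.5}
$$

Next, $\hat u=\kappa w/(\zeta-\varepsilon_0)+O\big(\kappa|k|^3/(|\zeta|+k^2)^2\big)$. The last of the three estimates above gives $\|u\|_2\le(1+O(\delta))\sqrt p$ and $\|u\|_\infty\lesssim\delta\sqrt p$. Equations (3.2) and (3.4) and the Schwarz inequality then give

$$
|\Lambda(f)|\le(1+O(\delta))\sqrt{2p}\,\|\Psi_v\|.\tag{3.6}
$$

We have $\Lambda(f(0))=2(p+O(1))\,w^\dagger Tv$. Combining Eqs. (3.5) and (3.6) and maximizing over $w$, we arrive at

$$
|Tv|\le(1+O(\delta))\frac{\|\Psi_v\|}{\sqrt{2p}}+O\big(\delta|\zeta|^{1-d/2}\big).\tag{3.7}
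$$

We first apply this off the real axis, for $\theta=\arg\zeta\in[\theta_0,\pi-\theta_0]$. Define $N=p\,{\rm Im}\,\zeta$, which is $\pi$ times the broadened density of states of the free relative motion:

$$
N(\zeta)=\begin{cases}\frac12M^{1/2}|\zeta|^{-1/2}\cos(\theta/2),&d=1,\\[2pt]M(\pi-\theta)/4\pi,&d=2,\\[2pt]M^{3/2}|\zeta|^{1/2}\cos(\theta/2)/4\pi,&d=3.\end{cases}\tag{3.8}
$$

Equation (3.1) gives $\|\Psi_v\|^2=-2\,{\rm Im}(v^\dagger Tv)/{\rm Im}\,\zeta$. So Eq. (3.7) becomes

$$
|NTv|\le(1+O(\delta))\big[-{\rm Im}\,v^\dagger NTv\big]^{1/2}+O(\delta).
$$

The bracket is at most $|NTv|$, so $|NTv|$ is bounded. Squaring gives $|NTv|^2\le-{\rm Im}\,v^\dagger NTv+O(\delta)$. For all unit $v$ this says

$$
\boxed{\;\|1-2iN(\zeta)\,T(z)\|\le1+O(|\zeta|^{1/4})\;}\tag{3.9}
$$

In particular, $\|T\|\le(1+O(\delta))/N$. In a single polarization channel, $T$ lies asymptotically in a disc of diameter $1/N$ which touches the real axis from below at the origin.

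It also follows that $\|\Psi_v\|^2\lesssim|\zeta|^{-d/2}$. Taking $\zeta=is$ shows that the weight of $\rho$ in $[-s,s]$ is $O(s^{2-d/2})$. In one dimension this is $O(s^{3/2})$, although the free density of states has weight of order $s^{1/2}$.

We next go below threshold, for $d\le2$. Suppose in addition that $\rho$ has no weight in some interval $(-s_0,0)$. Bound biexcitons at lower energy are allowed. By continuity, Eq. (3.7) holds at $\zeta=-s$. The real function $g(s)=v^\dagger T(2\omega_x-s)v$ has $g'=\|\Psi_v\|^2/2\ge0$, and hence

$$
|g|\le(1+O(s^{1/4}))\sqrt{g'/p}+O(s^{5/4-d/2}).\tag{3.10}
$$

Here $p=-\Pi'(s)$, with $\Pi=\frac12\sqrt{M/s}$ for $d=1$ and $\Pi=(M/4\pi)\ln(s_0/s)$ for $d=2$. In both cases $\Pi\to\infty$ as $s\to0$.

If $g$ were negative somewhere, monotonicity would keep it below a negative constant for all smaller $s$. The last term of Eq. (3.10) would become negligible, giving $(1/|g|)'\gtrsim p$. Integrating towards $s=0$ would make $1/|g|$ negative. Thus $g\ge0$.

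Now suppose that $g(s)\ge1/\Pi(s)$ at some small $s$. In units with $s_0=1$, take $s'=s^{5/6}$ for $d=1$ and $s'=|\ln s|^{-8}$ for $d=2$. Then $\Pi(s')=o(\Pi(s))$, and on $[s,s']$ the last term of Eq. (3.10) is $o(g)$. Integrating $g'/g^2\ge(1-o(1))p$ over this interval gives $1/g(s)\ge(1-o(1))\Pi(s)$. We conclude that, as matrices,

$$
0\le T(2\omega_x-s)\le(1+o(1))\times\begin{cases}2\sqrt{s/M},&d=1,\\[2pt]\dfrac{4\pi}{M\ln(s_0/s)},&d=2.\end{cases}\tag{3.11}
$$

ÖSS found the sum rule $\beta=\int d\rho(\xi)/\xi$ from a discrete spectrum. Equation (3.11) and monotone convergence prove it in the infinite system for $d\le2$, under the stated condition on $\rho$. For $d=1$, Eq. (3.9) gives it without that condition, as the limit of $\int d\rho/(\xi-is)$. It can fail for $d=3$ (Sec. V C).

## IV. APPLICATION TO RESONANT FOUR-WAVE MIXING

The bound on $T$ carries over to the full susceptibility. Assume (H1)–(H3). Let $\zeta=\nu_1+\nu_2-2\omega_x$ lie in the sector of Eq. (3.9), and let all four detunings $1/x_j$ be $O(|\zeta|)$. Let $v$ and $w^*$ be the symmetrized products $\mu_1\otimes\mu_2$ and $\mu_3\otimes\mu_4$ of the dipole vectors, which we take to be nonzero.

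Divide Eq. (2.15) by $x_1x_2x_3x_4$. The analytic terms with fewer than four poles become $O(|\zeta|)$. In the resonant term of Eq. (2.10),

$$
|S_{12}\rangle=-x_1x_2\big(|D_v^\dagger\rangle+O(|\zeta|)\big),
$$

and similarly for $S_{34}$. These corrections contribute at most a constant times

$$
|\zeta|\big(\|\Psi_v\|+\|\Psi_w\|\big)+\frac{|\zeta|^2}{{\rm Im}\,\zeta}\lesssim|\zeta|^{1-d/4}.
$$

Hence

$$
\chi=-2x_1x_2x_3x_4\big[w^\dagger T(\nu_1+\nu_2)v+O(|\zeta|^{1-d/4})\big].\tag{4.1}
$$

To this accuracy, $w^\dagger Tv$ is measurable and independent of the choice of dressed operators. The error is smaller than $1/N$ by a factor $|\zeta|^{d/4}$. Equation (3.9) therefore gives

$$
|\chi|\le\frac{2+O(|\zeta|^{1/4})}{N(\zeta)}\prod_{j=1}^4|\mu_j|\,|x_j|.\tag{4.2}
$$

This holds for every polarization geometry. Its leading term contains only the exciton energy, mass and dipole moments.

As an example, take one beam with detuning $\Delta$ and a rising envelope $E(t)\propto e^{\Gamma t}$, with $|\Delta|/\Gamma$ bounded. Then $\zeta=2(\Delta+i\Gamma)$ and $P^{(3)}=\frac12\chi|E|^2E$. The coherent exciton density is $n=|\mu E|^2/(\Delta^2+\Gamma^2)$, and

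$$
\left|\frac{P^{(3)}}{P^{(1)}}\right|\le\frac{(1+O(\delta))\,n}{N\,|\Delta+3i\Gamma|}.\tag{4.3}
$$

At exact resonance in two dimensions, $N=M/8$. Restoring $\hbar$, with $\Gamma$ as an energy, we find for $\Gamma\to0$

$$
\|T\|\le(1+o(1))\frac{8\hbar^2}M,\qquad\left|\frac{P^{(3)}}{P^{(1)}}\right|\le(1+o(1))\frac{8\hbar^2n}{3M\Gamma}.\tag{4.4}
$$

For $M$ equal to the free-electron mass, $8\hbar^2/M\approx0.6\ \mu{\rm eV}\,\mu{\rm m}^2$. The exciton radius, the binding energy and the Auger rate affect only how small $\Gamma$ must be for the limit to apply.

## V. LIMITING CASES AND RELATION TO OTHER APPROACHES

### A. Conserved pair number

In a finite sample of the ÖSS model, all operators that add one pair satisfy Eq. (2.3). They can serve as raising operators for every one-pair level, bound or not, and the $B_n^\dagger$ commute. In the rotating wave approximation it suffices to take $P_j=B_j^\dagger$ for $j=1,2$ and $P_j=B_j$ for $j=3,4$.

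Then $A_j$ and $K_j$ consist of their pole terms. The mixed operators $S_{13},S_{14},S_{23},S_{24}$ conserve the pair number and are inert. Equation (2.10) reduces to

$$
\chi=-x_3x_4\big[2x_1x_2T(\nu_1+\nu_2)-(x_1+x_2)\langle B_3B_4B_1^\dagger B_2^\dagger\rangle_c\big],
$$

with the connected function defined in Appendix A 2. This is the ÖSS equation without phenomenological damping, written in frequency space. The second term is phase-space filling.

### B. Excitation-induced dephasing

ÖSS describe excitation-induced dephasing by $\tilde\gamma=\int_0^\infty e^{2i\omega_x\tau-2\Gamma\tau}F(\tau)\,d\tau$. In a single channel, $2T(2\omega_x+2i\Gamma)=\beta-i\tilde\gamma$. For $d=2$, Eq. (3.9) reads

$$
{\rm Re}\,\tilde\gamma\ge\frac M{16}\,|\beta-i\tilde\gamma|^2-O(\Gamma^{1/4}).
$$

A resonant interaction shift is therefore always accompanied by a minimum amount of dephasing. A nonzero real mean-field coupling violates this condition as $\Gamma\to0$. Its size can be too large as well. The usual quantum-well value [19] is about $3\hbar^2/m_r$, with $m_r\le M/4$ the reduced mass. This is at least $12\hbar^2/M$ and exceeds Eq. (4.4).

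### C. Contact interaction

Consider bosons with nearest-neighbor hopping, a large site energy and an on-site interaction $U$, with at most two per cell. The two-particle problem has a rank-one interaction. Its standard solution (cf. Ref. [20]) is

$$
T=\frac1{U^{-1}-G_0(\zeta)},\qquad G_0(\zeta)=\int_{\rm BZ}\frac{d^dk}{(2\pi)^d}\frac1{\zeta-\varepsilon(k)}.
$$

Since $-{\rm Im}\,G_0=(1+o(1))N$, Eq. (3.9) is asymptotically an equality for every $U$. At a given small $\zeta$, the value $|T|\simeq1/N$ is reached for $U^{-1}={\rm Re}\,G_0$.

Any fixed $U>0$ attains the upper bounds in Eq. (3.11), so their constants are optimal. For $d=3$ and $U>0$, $T$ has a positive limit at threshold, and the sum rule fails.

### D. Scattering theory and sum-rule limits

For two structureless particles, the optical theorem and the logarithmic threshold law are classical [21]. They have been applied to excitons in the $1s$ approximation and in model calculations [6–8]. The new point of Sec. III is that they hold as inequalities for the exact many-body response, at complex energy and with arbitrary inelastic channels. The proof uses neither scattering states nor asymptotic completeness.

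The bound (4.2) also differs from the limits that follow from oscillator-strength sum rules [22]. It concerns an extended system at resonance and is set by the center-of-mass motion.

## VI. CONCLUSION

The force-force description of the third-order response survives in a correlated insulator. A gap and an isolated exciton level suffice, and the general formula (2.10) includes all nonresonant terms. For a parabolic exciton band, the resonant nonlinearity is bounded by linear-response data, and a contact interaction saturates the optical inequality.

The results have the following limits. They concern the third-order coefficient of a closed system at zero temperature, coupled linearly to the field. Phonon dephasing is not included. The bounds are asymptotic, with error constants that depend on the material. For the unscreened Coulomb interaction we have the identity (2.10) in finite samples, and the bounds on $T$ in the pair-conserving model for $d\le2$. The thermodynamic limit with both unscreened forces and a correlated ground state is not treated.

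## APPENDIX A: COMMUTATOR ALGEBRA FOR THE DRESSED OPERATORS

### 1. Locality

Almost locality is measured by the seminorms $\|a\|+\sup_RR^n\,{\rm dist}(a,\mathcal A_R)$, where $\mathcal A_R$ contains the operators supported in a ball of radius $R$. The commutator $[a(x),a']$ decreases rapidly with $x$ in every seminorm. Nested commutators of extensive operators thus have absolutely convergent densities.

Changing which factor is held at the origin changes a density by a convergent sum of differences $a-a(x)$. Such differences contribute to neither $\langle A\rangle$ nor $|A\rangle$, and we identify them with zero. The Jacobi identity then holds.

The Lieb-Robinson bound [23] states that $e^{iLt}a$, for local $a$, is supported within a distance proportional to $|t|$, up to exponential tails. The seminorms of $e^{iLt}a$ therefore grow at most polynomially for almost local $a$.

Suppose that a function $g$ and all its derivatives are square integrable. Then every $t^n\hat g(t)$ is integrable, and $g(L)=\int\hat g(t)e^{iLt}dt$ preserves almost locality (cf. Ref. [13]). This covers $\eta(L)$, the resolvents at nonreal frequency, and $(1-\eta(L))/(L-\nu)$. The last is analytic in $\nu$ for ${\rm Re}\,\nu\in I'$.

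The energy transfer of $a$ is the smallest closed set such that $g(L)a=0$ for all test functions $g$ supported outside it. Energy transfers add under products and contain the energies of $a\Omega$ [13].

Under (H1), connected correlations of local operators decay exponentially with distance, with a prefactor polynomial in the sizes of their supports [24]. Hence Eq. (2.1) converges and is smooth in $k$. It is nonnegative by Bochner's theorem and depends only on $a\Omega$ and $a'\Omega$ modulo $\Omega$. The average of $(a,a)_k$ over the Brillouin zone is $\|a\Omega\|^2-|\langle a\rangle|^2$. If $g$ is supported below $\gamma$, then $g(L)a\,\Omega$ is a multiple of $\Omega$, which gives $H_k\ge\gamma$.

### 2. The equal-time term

For lowering operators, commuting $y_4$ past $y_1^\dagger$ and using Eq. (2.3) gives

$$
\langle y_3y_4y_1^\dagger y_2^\dagger\rangle=\langle y_3y_1^\dagger\rangle\langle y_4y_2^\dagger\rangle+\langle y_4y_1^\dagger\rangle\langle y_3y_2^\dagger\rangle+\langle[y_3,[[y_4,y_1^\dagger],y_2^\dagger]]\rangle.\tag{A1}
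$$

The last term decreases rapidly in all separations. Its sum over relative positions is

$$
\langle Y_3Y_4Y_1^\dagger Y_2^\dagger\rangle_c=\langle[Y_3,[[Y_4,Y_1^\dagger],Y_2^\dagger]]\rangle.
$$

This connected function obeys three rules.

1. It vanishes if its first or last factor is inert, because $[Y_4,Y_1^\dagger]$ is inert.
2. By Eq. (A1), taking adjoints in reverse order conjugates it.
3. The product terms in Eq. (A1) are symmetric. Subtracting the function with the lowering factors exchanged therefore gives $\langle[[[Y_3,Y_4],Y_1^\dagger],Y_2^\dagger]\rangle$. For the raising factors the difference is $\langle[Y_3,[Y_4,[Y_1^\dagger,Y_2^\dagger]]]\rangle$.

Applying $\langle L\,\cdot\,\rangle=0$ to the nested commutator and using rule 1, we find

$$
\langle B_3C_4B_1^\dagger B_2^\dagger\rangle_c=\langle B_3B_4C_1^\dagger B_2^\dagger\rangle_c+\Delta\omega\,\langle B_3B_4B_1^\dagger B_2^\dagger\rangle_c,\tag{A2}
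$$

where $\Delta\omega=\omega_1+\omega_2-\omega_3-\omega_4$. By rules 1 and 3, the left side symmetrized in both pairs is $\beta_{34,12}$. The first term on the right, symmetrized in 1 and 2, is $\langle[B_3,[B_4,D_{12}^\dagger]]\rangle$. For $\Delta\omega=0$, rule 2 shows that $\beta$ is Hermitian.

We now evaluate the part of Eq. (2.11) with four poles. An overbar denotes symmetrization in 1 and 2.

The first term is the average of $\langle[[[C_4,\cdot\,],\cdot\,],\cdot\,]\rangle$ over the six orders of $B_1^\dagger,B_2^\dagger,B_3$. Moving $B_3$ past a $B^\dagger$ produces the commutator of the inert operator $[B_3,B^\dagger]$ with $C_4$ or with $[C_4,B^\dagger]$. This commutator is inert and does not contribute. We can thus put $B_3$ last, and the term equals $-\overline{\langle B_3C_4B_1^\dagger B_2^\dagger\rangle_c}$.

Terms containing $P_l$ have at most three poles. Of the remaining terms, those with $l=1,2$ vanish because the double-pole part of $S_{\bar l}$ is inert. The term $l=3$ is

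$$
\tfrac12\langle[[B_3,B_4],D_{12}^\dagger]\rangle=\tfrac12\overline{\langle B_3B_4C_1^\dagger B_2^\dagger\rangle_c}-\tfrac12\overline{\langle B_4B_3C_1^\dagger B_2^\dagger\rangle_c}.
$$

Adding the two contributions and using Eq. (A2) gives

$$
-\beta_{34,12}-\tfrac12\Delta\omega\,\overline{\langle[[[B_3,B_4],B_1^\dagger],B_2^\dagger]\rangle}.
$$

Since $\Delta\omega=x_1^{-1}+x_2^{-1}-x_3^{-1}-x_4^{-1}$, the second term cancels one pole. It is included in the $R_{\alpha,n}$ of Eq. (2.15).

### 3. Two-exciton states

The Gram matrix of the operators $\eta(L)a_n$ in $\mathcal H_k$ is smooth and equals one at $k=0$. By (H3), these operators span the exciton subspace for small $k$. We multiply them by the inverse square root of the Gram matrix and by a smooth even cutoff $0\le\kappa_1(k)\le1$, with small support and $\kappa_1(0)=1$.

In real space this is a convolution with rapidly decreasing coefficients. The resulting $b_n^\dagger$ are almost local and raising, with Gram matrix $\kappa_1^2$. The extensive operators $B_n^\dagger$ are unchanged.

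Let $h(k)$ be the matrix of $H_k-\omega_x$ in the orthonormal basis, continued smoothly and Hermitian outside the support of $\kappa_1$. By (H3), $h(k)=\frac12\varepsilon_0(k)+O(|k|^3)$. With $\check h$ its Fourier coefficients, set

$$
c_n^\dagger=(L-\omega_x)b_n^\dagger-\sum_{n',x}\check h_{n'n}(x)\,b_{n'}^\dagger(x).
$$

This is a density for $C_n^\dagger$. It has zero expectation and zero norm in every $\mathcal H_k$, so $c_n^\dagger\Omega=0$.

Applying $L$ to $b_n^\dagger(r)b_{n'}^\dagger$ now gives the first relation of Eq. (3.2), with $\varepsilon(k)=h(k)\otimes1+1\otimes h(-k)$. The vector $Wf$ has the density

$$
\sum_{r,n,n'}f_{nn'}(r)\,[c_n^\dagger(r),b_{n'}^\dagger].
$$

The commutator decreases rapidly with $r$. This proves the first bound in Eq. (3.3) and the relation $Ww=|D_w^\dagger\rangle$.

Lowering operators annihilate $\Omega$. The kernel of $\langle Jf|D_v^\dagger\rangle$ is therefore $\sum_x\langle[b_{n'},[b_n(r),d_v^\dagger(x)]]\rangle$, where $d_v^\dagger$ is the density of $D_v^\dagger$. It too decreases rapidly with $r$, which proves the second bound. For constant $f=w$, Eq. (A2) identifies the sum as $w^\dagger\beta v$.

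Finally, we evaluate $\|Jf\|^2$ with Eq. (A1). The product terms give the quadratic form of $\kappa_1^4(1+\mathcal S)$, where $\mathcal S$ exchanges the two excitons. This is at most $2\|f\|_2^2$. The connected term has an absolutely summable kernel and is $O(\|f\|_\infty^2)$. This completes Eq. (3.2).

## APPENDIX B: THE ELECTRON-HOLE MODEL WITH UNSCREENED INTERACTION

We take the pair-conserving lattice model of ÖSS on the infinite lattice, with $d=1$ or $2$. Electrons and holes have spin-independent nearest-neighbor hopping. They interact through $\pm U(r)$, where $U(r)=e^2/|r|$ for $r\ne0$ and $U(0)$ is finite.

We assume that the lowest exciton is isolated, nondegenerate apart from spin, and parabolic at $k=0$. The function $F$ is defined in the four-particle space of zero total momentum, where $H$ is bounded. We verify the properties used in Sec. III.

For small $k$ the exciton wave function can be chosen smooth in $k$. By the Combes-Thomas argument [25], it and its $k$ derivatives decay exponentially in the relative coordinate. Multiplying by $\kappa_1(k)$ and transforming to real space gives a pair wave function $\phi(x_e,x_h)$ that decreases rapidly in both arguments. It defines almost local operators $b_n^\dagger$ which satisfy Eq. (2.3). The estimate of $\|Jf\|$ in Appendix A 3 applies unchanged.

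Let $\delta_r$ be a unit function at the separation $r$. The first relation of Eq. (3.2) holds with $W\delta_r$ given by the antisymmetrized form of

$$
\phi(x_e-r,x_h-r)\,\phi(y_e,y_h)\,\big[U(x_e-y_e)-U(x_e-y_h)-U(x_h-y_e)+U(x_h-y_h)\big].
$$

Let $\ell$ be the largest distance of a particle from the center, $r$ or $0$, of its pair. For $\ell\le|r|/4$ the bracket is a mixed second difference of $U$, of order $\ell^2/|r|^3$. Otherwise it is bounded. In all cases it is $O\big((1+\ell)^3(1+|r|)^{-3}\big)$, and the rapid decrease of $\phi$ absorbs the power of $\ell$.

In each term of an overlap, the holes must match either directly or after exchange. With $\Xi(r,s)=\sum_\pm(1+|r\pm s|)^{-n}$ and any $n$, this gives

$$
|\langle W\delta_r|W\delta_s\rangle|\lesssim\frac{\Xi(r,s)}{(1+|r|)^3(1+|s|)^3},\qquad|\langle J\delta_r|W\delta_s\rangle|\lesssim\frac{\Xi(r,s)}{(1+|s|)^3}.\tag{B1}
$$

The Schur test and summation over $s$ yield

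$$
\|Wf\|^2\lesssim\sum_r\frac{|f(r)|^2}{(1+|r|)^6},\qquad|\langle Jf|D_v^\dagger\rangle|\lesssim|v|\sum_r\frac{|f(r)|}{(1+|r|)^3}.
$$

Our exponents satisfy $2\sigma-6=-d-1$ and $\sigma'-3=-d-\frac12$. Both sums therefore converge with the required weights, and Eq. (3.3) follows.

It remains to check that $\beta$ is Hermitian. Self-adjointness of $H$ gives

$$
\langle Jf|Wf'\rangle-\langle Wf|Jf'\rangle=\langle J\varepsilon f|Jf'\rangle-\langle Jf|J\varepsilon f'\rangle.
$$

The part $\kappa_1^4(1+\mathcal S)$ of $J^\dagger J$ commutes with $\varepsilon$ and drops out. Let $f$ and $f'$ tend boundedly and pointwise to constants $w$ and $v$. Then $\varepsilon f$ and $\varepsilon f'$ tend to zero in the same sense, because $\varepsilon(0)=0$. The connected part of $J^\dagger J$ is summable, so the right side vanishes in the limit.

By Eq. (B1), the left side tends to $\langle Jw|D_v^\dagger\rangle-\langle D_w^\dagger|Jv\rangle$. The second of these terms is the ÖSS mean-field constant, which is thus Hermitian and equal to the first. Equation (3.9), and Eq. (3.11) under its condition on $\rho$, therefore hold for the ÖSS correlation function with the full Coulomb interaction.

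## REFERENCES

[1] V. M. Axt and A. Stahl, Z. Phys. B **93**, 195 (1994).

[2] M. Z. Maialle and L. J. Sham, Phys. Rev. Lett. **73**, 3310 (1994).

[3] Th. Östreich, K. Schönhammer, and L. J. Sham, Phys. Rev. B **58**, 12920 (1998), arXiv:cond-mat/9807135; Phys. Rev. Lett. **74**, 4698 (1995).

[4] Th. Östreich, Phys. Rev. B **64**, 245203 (2001).

[5] M. Combescot *et al.*, arXiv:cond-mat/0311387.

[6] N. H. Kwong *et al.*, Phys. Rev. Lett. **87**, 027402 (2001); R. Takayama *et al.*, Eur. Phys. J. B **25**, 445 (2002).

[7] O. Bleu, G. Li, J. Levinsen, and M. M. Parish, Phys. Rev. Research **2**, 043185 (2020).

[8] N. Wheaton, J. A. Davis, J. Levinsen, and M. M. Parish, arXiv:2608.27951.

[9] A. T. Karathanos, I. E. Perakis, N. A. Fromer, and D. S. Chemla, arXiv:cond-mat/0211130.

[10] M. Fava *et al.*, arXiv:2208.09490; arXiv:2411.06167.

[11] A. Gomez-Salvador and E. Demler, arXiv:2611.40774.

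[12] R. Haag, Phys. Rev. **112**, 669 (1958); D. Ruelle, Helv. Phys. Acta **35**, 147 (1962).

[13] S. Bachmann, W. Dybalski, and P. Naaijkens, arXiv:1412.2970; J. Haegeman *et al.*, Phys. Rev. Lett. **111**, 080401 (2013).

[14] I. E. Perakis and T. V. Shahbazyan, arXiv:cond-mat/0001279.

[15] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, W. De Roeck, and M. Fraas, arXiv:1705.02838.

[16] P. W. Langhoff, S. T. Epstein, and M. Karplus, Rev. Mod. Phys. **44**, 602 (1972).

[17] D. Goderis, A. Verbeure, and P. Vets, Commun. Math. Phys. **128**, 533 (1990).

[18] D. A. Yarotsky, arXiv:math-ph/0411042.

[19] C. Ciuti *et al.*, Phys. Rev. B **58**, 7926 (1998); F. Tassone and Y. Yamamoto, Phys. Rev. B **59**, 10830 (1999).

[20] J. A. Leegwater and S. Mukamel, Phys. Rev. A **46**, 452 (1992).

[21] S. K. Adhikari, Am. J. Phys. **54**, 362 (1986).

[22] M. G. Kuzyk, Phys. Rev. Lett. **85**, 1218 (2000).

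[23] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for fermions, J.-B. Bru and W. de Siqueira Pedra, arXiv:1702.08869.

[24] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006).

[25] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
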